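# Admissible spherically symmetric solutions of the isentropic Euler equations: the energy inequality across the origin, non-decaying data, and blow-up rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n\ge2$ and $\gamma>1$ we construct global spherically symmetric weak solutions of the isentropic Euler equations that satisfy the local energy inequality in all of $\mathbb R^n$, including the origin. The data need only have locally finite energy and satisfy a one-sided condition at infinity. This covers all finite-energy data and all bounded data. In a range containing every $\gamma\le 4$ we also exclude concentration of energy at the origin, at every time. For bounded data we obtain explicit blow-up rates, which are optimal for $n=3$, $\gamma=7/5$.

## 1. Introduction

Consider
$$
\partial_t\rho+\operatorname{div}(\rho\mathbf u)=0,\qquad 
\partial_t(\rho\mathbf u)+\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0
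\quad\text{in }(0,\infty)\times\mathbb R^n, \tag{1.1}
$$
where $p=\kappa\rho^\gamma$, $\theta=(\gamma-1)/2$ and, after scaling, $\kappa=\theta^2/\gamma$. Radial flows have $\rho=\rho(t,r)\ge0$ and $\mathbf u=u(t,r)\mathbf x/r$, with $r=|\mathbf x|$. We set $u=0$ on the vacuum and write
$$
m=\rho u,\quad c=\rho^\theta,\quad E=\tfrac12\rho u^2+\frac p{\gamma-1},\quad J=(E+p)u,\quad \Theta=\rho(|u|+c)^3 .
$$
The initial values are $\rho_0,u_0,c_0,E_0$.

A weak solution is called **admissible** if $E\in L^\infty_{\rm loc}([0,\infty);L^1_{\rm loc}(\mathbb R^n))$, $\Theta\in L^1_{\rm loc}([0,\infty)\times\mathbb R^n)$, and
$$
\int_0^\infty\!\!\int_{\mathbb R^n}\big(E\varphi_t+(E+p)\mathbf u\cdot\nabla\varphi\big)+\int_{\mathbb R^n}E_0\,\varphi(0,\cdot)\ge0 \tag{1.2}
$$
for all $0\le\varphi\in C_c^\infty([0,\infty)\times\mathbb R^n)$. This local energy inequality is the standard entropy condition for (1.1).

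### Previous results

- LeFloch and Westdickenberg [LW] treated data of finite mass and energy for $\gamma\le5/3$. They obtained entropy inequalities in $r>0$ for subquadratic generators. They note that their estimates do not give the local energy inequality, and announce it under additional integrability of the data.
- Chen and Perepelitsa [CP2] and Chen and Schrecker [CS] extended finite-energy existence to all $\gamma>1$, again with subquadratic entropies. Schrecker [S] proved that these are weak solutions in all of $\mathbb R^n$, with $\Theta\in L^1_{\rm loc}$.
- Chen and Wang [CW] treated data of finite energy relative to a constant state $(\bar\rho,0)$ with $\bar\rho>0$. Their solutions obey a bound on the total relative energy.
- Bounded solutions are known outside a ball, and for classes of outgoing data including the origin [C, T, HLY].
- Without symmetry, convex integration gives admissible solutions for a dense set of data [BM].

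To my knowledge, neither (1.2) for arbitrary radial finite-energy data nor global radial existence for arbitrary bounded radial data was known.

### New results

Our hypothesis is that, for all $R,\varepsilon>0$,
$$
\int_0^RE_0\,r^{n-1}dr<\infty,\qquad 
\int_0^\infty\rho_0\,(c_0-u_0-\varepsilon r)_+^2\,r^{n-1}dr<\infty. \tag{H}
$$
The energy relative to a state $(\bar\rho,\bar u)$ is
$$
E_{\rm rel}=\tfrac12\rho(u-\bar u)^2+\frac{p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)}{\gamma-1}.
$$
By homogeneity, and by inspecting $\rho/\bar\rho\to0,1,\infty$,
$$
\rho(u-\bar u)^2+\rho(c-\bar c)^2\le C(\gamma)E_{\rm rel}. \tag{1.3}
$$
Hence (H) holds for the data of [S] and of [CW]. It also holds for all locally bounded data with $|u_0|+c_0=o(r)$ at infinity. Some restriction of this kind is natural, since the flow $\rho=(1-t)^{-n}$, $u=-r/(1-t)$ blows up everywhere at $t=1$.

**Theorem 1.** *Let $n\ge2$ and $\gamma>1$, and assume (H). There is a global radial weak solution of (1.1) with these data, with $(\rho,\rho\mathbf u)$ weakly continuous in time, such that the following hold.*

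**(a)** *It is admissible in all of $\mathbb R^n$.*

**(b)** *For all $T,R<\infty$,*
$$\operatorname*{ess\,sup}_{0<r<R}\ r^{n-1}\int_0^T\Theta(t,r)\,dt<\infty .$$
*For finite-energy data one may take $T=R=\infty$, with bound $C(n,\gamma)\int E_0\,d\mathbf x$.*

**(c)** *The entropy inequality (2.3) below holds in $r>0$ for every convex $\psi\in C^2$ with bounded $\psi''$.*

**(d)** *Let $(\bar\rho,\bar{\mathbf u})$ be either identically zero, or a radial $C^1$ solution on $[0,T]\times\mathbb R^n$ with $\bar\rho>0$ and with $\bar\rho,\bar{\mathbf u},\nabla\bar{\mathbf u}$ bounded. Suppose $\int E_{\rm rel}\,d\mathbf x$ is finite at $t=0$. Then $e^{-\Gamma t}\int E_{\rm rel}\,d\mathbf x$ is essentially nonincreasing and at most its initial value, where $\Gamma=C(n,\gamma)\|\nabla\bar{\mathbf u}\|_\infty$.*

By (d), Theorem 1 contains the Euler existence theorems of [S] and [CW], and the solution has the weak–strong uniqueness property.

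Now define
$$
\sigma=\begin{cases}\theta/(1+\sqrt\theta)^2,&\gamma\le3,\\ \theta^2/(1+\theta)^2,&\gamma\ge3,\end{cases}
\qquad \alpha=(n-1)\sigma,\qquad d=n-\alpha\Big(2+\frac1\theta\Big).
$$
We have $d>0$ for $\gamma\le3$. For $\gamma\ge3$, the condition $d>0$ reads $(n-2)\theta^2<(n+1)\theta+n$. Thus $d>0$ for all $\gamma$ if $n=2$, for $\gamma<5+2\sqrt7$ if $n=3$, and for $\gamma\le2+\sqrt5$ in every dimension.

**Theorem 2.** *The same solution has the following properties for every $T<\infty$.*

**(i)** *If $d>0$, then* $\displaystyle\lim_{r\to0}\sup_{0\le t\le T}\int_{|\mathbf x|<r}E(t,\mathbf x)\,d\mathbf x=0$.

**(ii)** *If the data are bounded, there is a constant $C_T$, depending also on the data, such that*
$$c-u\le C_T(r+r^{-\alpha})\quad\text{a.e. on }\{\rho>0,\ t<T\}.$$
*If also $d>0$, then $\sup_{t\le T}\int_{|\mathbf x|<r}E\,d\mathbf x\le C_Tr^d$ for $r\le\frac12$.*

**(iii)** *For $n=3$ and $\gamma=7/5$, the exponent $\alpha$ in (ii) cannot be decreased and $d$ cannot be increased, even for smooth bounded data.*

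I do not prove uniqueness in general, a pointwise bound on $u+c$, or (i) when $d\le0$. The solution is not claimed to be the viscous limit of [S] or [CW].

### Method and credits

Power-law barriers for Riemann invariants were used for bounded solutions in [T, HLY], and the exponent $\alpha$ for $\gamma\le3$ comes from that line of work. The new tool here is a barrier at the level of the energy (Lemma 4.1 and Proposition 5.1), which needs no pointwise bound on the data. It makes the *inward* energy flux equi-integrable. Any defect in the limiting flux therefore points outward, and this is the sign needed for (1.2) at the origin.

The entropies and the idea behind (b) are from [LPT]; see also [LW, S]. The $L^{\gamma+1}$ estimate follows [LW]. Part (d) uses the relative entropy identity of Dafermos and DiPerna [D].

Unless stated otherwise, $C$ depends only on $n$ and $\gamma$.

## 2. Entropies and cited results

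Let $\lambda=(1-\theta)/(2\theta)$. Let $\mu$ and $\nu$ be the probability measures on $(-1,1)$ with densities proportional to $(1-s^2)^\lambda$ and $(1-s^2)^{\lambda+1}$. Brackets denote averages in $s$, and functions of $v$ are evaluated at $v=u+cs$. We have $\langle s^2\rangle_\mu=\theta/\gamma$. For locally Lipschitz $\psi$, integration by parts gives
$$
\theta\rho\langle cs\,\psi\rangle_\mu=p\langle \psi'\rangle_\nu. \tag{2.1}
$$
Define
$$
\begin{aligned}
\eta_\psi&=\rho\langle\psi\rangle_\mu,&
q_\psi&=\rho\langle(u+\theta cs)\psi\rangle_\mu=u\eta_\psi+p\langle\psi'\rangle_\nu,\\
\dot\eta_\psi&=\rho\,\partial_\rho\eta_\psi\big|_u=\eta_\psi+p\langle\psi''\rangle_\nu,\qquad&
G_\psi&=u\dot\eta_\psi-q_\psi=p\langle u\psi''-\psi'\rangle_\nu .
\end{aligned}
$$
The pairs $(\eta_\psi,q_\psi)$ are the weak entropy pairs of the one-dimensional system. If $\psi$ is convex, then $\eta_\psi$ is convex in $U=(\rho,m)$ [LPT]. For $\psi=v^2/2$ we get $(\eta,q,G)=(E,J,0)$.

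If $\psi'=O((1+|v|)^j)$ with $j\in\{0,1\}$, then (2.1) gives
$$
|\eta_\psi|+|\dot\eta_\psi|\le C_\psi\,\rho(1+|u|+c)^{1+j},\qquad 
|q_\psi|+|G_\psi|\le C_\psi\,\rho(1+|u|+c)^{2+j}. \tag{2.2}
$$
The radial entropy inequality is
$$
\iint\Big(\eta_\psi\varphi_t+q_\psi\varphi_r-\frac{n-1}rG_\psi\varphi\Big)r^{n-1}dr\,dt+\int\eta_\psi(U_0)\varphi(0,r)\,r^{n-1}dr\ge0, \tag{2.3}
$$
for Lipschitz $\varphi\ge0$ compactly supported in $[0,\infty)\times(0,\infty)$.

We use two known theorems, both valid for all $\gamma>1$.

**Fact A** (one-dimensional existence; [LPS, LPT], completing work of DiPerna and of Ding, Chen and Luo). *For data on $\mathbb R$ with $|u|+c\le M$, the one-dimensional Euler system has a global solution with $|u|+c\le M$ such that*
$$\iint(\eta_\psi\varphi_t+q_\psi\varphi_x)+\int\eta_\psi(U_0)\varphi(0,\cdot)\ge0$$
*for all convex $\psi\in C^2$ and all $0\le\varphi\in C_c^1([0,\infty)\times\mathbb R)$.*

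**Fact B** (the compactness framework of [CP1], used in this local form in [CP2, CS, CW]). *Let $U^j$ be defined on $(0,\infty)\times I$, with $I$ an open interval. Suppose $\rho^{\gamma+1}+\Theta$ is bounded in $L^1_{\rm loc}$ along the sequence. Suppose also that $\partial_t\eta_\psi(U^j)+\partial_xq_\psi(U^j)$ is precompact in $H^{-1}_{\rm loc}$ for every $\psi\in C_c^2$. Then a subsequence of $U^j$ converges almost everywhere.*

**Lemma 2.1.** *In Fact B, the $H^{-1}$ hypothesis may be replaced by the following: for each convex $\psi\in C^2$ with bounded $\psi''$, the distributions $\partial_t\eta_\psi(U^j)+\partial_xq_\psi(U^j)$ are bounded above by measures of locally uniformly bounded mass.*

*Proof.* By (2.2), $\eta_\psi$ and $q_\psi$ are bounded in $L^1_{\rm loc}$. Testing the nonnegative difference with a cutoff shows that the distributions themselves are locally bounded measures. The same then holds for $\psi\in C_c^2$, which is a difference of two such convex functions.

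For $\psi\in C_c^2$ we have $|\eta_\psi|\le C_\psi\rho$ and $|q_\psi|\le C_\psi\rho(1+c)\langle|\psi|\rangle_\mu$. If $\gamma\le3$, then $\mu$ has bounded density, so $|q_\psi|\le C_\psi\rho$. If $\gamma>3$, then $\rho^{1+\theta}$ is locally bounded in $L^{(1+3\theta)/(1+\theta)}$, and this exponent exceeds $2$. In both cases the pair is locally bounded in some $L^{2+\varepsilon}$, and Murat's lemma [M] applies. ∎

## 3. Approximate solutions

We replace the centre by a thin absorbing pipe. For $0<\delta<1$ and $x\in\mathbb R$, put
$$
x_\delta=\max(x,\delta),\qquad A=x_\delta^{\,n-1},\qquad a=\frac{A'}A=\frac{n-1}x\mathbf 1_{x>\delta},
$$
$$
k=a\,(-u-\delta^{-1})_++\delta^{-1}\mathbf 1_{x<\delta},\qquad f=au+k .
$$
Then $k\ge0$ and $f\ge-(n-1)\delta^{-2}$. For $x>\delta$ we also have $|f|\le a|u|$. We solve
$$
\rho_t+m_x=-f\rho,\qquad m_t+(\rho u^2+p)_x=-fm\qquad(x\in\mathbb R). \tag{3.1}
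$$
The data $U_0^\delta$ equal $U_0$ on $\{\delta<x<1/\delta,\ |u_0|+c_0\le1/\delta\}$ and vanish elsewhere.

**Lemma 3.1.** *There is a global solution $U^\delta$ of (3.1), with $|u|+c$ bounded and with compact support on each strip $[0,T]\times\mathbb R$, such that*
$$
\iint(\eta_\psi\varphi_t+q_\psi\varphi_x-f\dot\eta_\psi\varphi)+\int\eta_\psi(U_0^\delta)\varphi(0,\cdot)\ge0 \tag{3.2}
$$
*for all convex $\psi\in C^2$ and all compactly supported Lipschitz $\varphi\ge0$.*

*Proof.* Fix $\delta$ and a time step $h$. On each interval $(jh,(j+1)h)$ use Fact A. At each time $jh$ with $j\ge1$, multiply the weak trace $U^h(jh-)$ by $e^{-hf}$. This leaves $u$ unchanged and increases $\sup(|u|+c)$ by at most a factor $e^{\theta(n-1)h/\delta^2}$. So $|u|+c$ is bounded on each strip, uniformly in $h$. By the continuity equation, the support spreads at bounded speed.

Put $\tilde U^h(t)=U^h(jh-)$ for $(j-1)h<t<jh$. By convexity, the entropy inequality on each interval extends to its terminal weak trace. Summing over the intervals and Taylor expanding the jumps gives, for $0\le\varphi\in C_c^1$,
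$$
\iint\big(\eta_\psi(U^h)\varphi_t+q_\psi(U^h)\varphi_x\big)+\int\eta_\psi(U_0^\delta)\varphi(0,\cdot)\ge\iint(f\dot\eta_\psi)(\tilde U^h)\,\varphi-O(h). \tag{3.3}
$$
Each jump of $\eta_\psi$ is $O(h)$. Hence Lemma 2.1 gives $U^h\to U^\delta$ a.e. along a subsequence.

The equations imply $\tilde U^h-U^h\to0$ in distributions, so $\tilde U^h\rightharpoonup U^\delta$. The energy inequality gives $\int E(\tilde U^h(t))\le\int E(U^h(t))$ for a.e. $t$. Therefore
$$\limsup_{h\to0}\int_0^T\!\!\int E(\tilde U^h)\le\int_0^T\!\!\int E(U^\delta).$$
The function $E$ is continuous and strictly convex on the compact convex set $\{U:|u|+c\le M\}$. By Jensen's inequality, the Young measure of $\tilde U^h$ is a Dirac mass, so $\tilde U^h\to U^\delta$ in measure.

On that set $f\dot\eta_\psi$ is continuous in $U$, being $O(\rho)$ at the vacuum. So (3.3) yields (3.2), which extends to Lipschitz $\varphi$ by density. The choices $\psi=\pm1,\pm v$ give (3.1). ∎

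Below, a differential inequality $e'\le F$ with initial value $e_0$ means that $e(t)-\int_0^tF$ is essentially nonincreasing and at most $e_0$.

**Lemma 3.2.** *Let $\Psi(t,x,v)\ge0$ be convex in $v$, with $\Psi$ and $\Psi_v$ locally Lipschitz on $[0,T]\times\mathbb R^2$. Then $U^\delta$ satisfies*
$$
\frac d{dt}\int A\eta_\Psi\,dx+\int Ak\,\eta_\Psi\,dx\le\int A\,\mathcal L\Psi\,dx,\qquad 
\mathcal L\Psi:=\eta_{\Psi_t}+q_{\Psi_x}-aG_\Psi, \tag{3.4}
$$
*with initial value $\int A\eta_{\Psi(0)}(U^\delta_0)\,dx$.*

*Proof.* Test (3.2) with $A\varphi$ and use $G_\psi=u\dot\eta_\psi-q_\psi$. This gives
$$
\iint A\big(\eta_\psi\varphi_t+q_\psi\varphi_x-aG_\psi\varphi-k\dot\eta_\psi\varphi\big)+\int A\eta_\psi(U_0^\delta)\varphi(0,\cdot)\ge0. \tag{3.5}
$$
Since $\dot\eta_\psi\ge\eta_\psi$, this proves (3.4) for products $\varphi(t,x)\psi(v)$.

Extend $\Psi$ constantly in time outside $[0,T]$, and mollify it in $(t,x)$ and in $v$. The result is an integral of such products, so it satisfies (3.4). Its derivatives $\partial_t,\partial_x,\partial_v,\partial_v^2$ converge to those of $\Psi$ almost everywhere and locally boundedly. Since $\mu$ and $\nu$ have densities and $c>0$ off the vacuum, dominated convergence finishes the proof. ∎

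## 4. Inequalities for the truncated inward energy

For $b\ge0$ let $\psi_b(v)=\frac12(-v-b)_+^2$. Using the symmetry $s\mapsto-s$, we write $V=-u+cs$ in place of $-v$. Set $N=\nu\{V>b\}$ and
$$
W=\rho\langle V(V-b)_+\rangle_\mu,\qquad 
Q=q_{\partial_b\psi_b}=-\rho u\langle(V-b)_+\rangle_\mu+pN,
$$
$$
G=G_{\psi_b}=upN+p\langle(V-b)_+\rangle_\nu=p\langle(cs-b)\mathbf 1_{V>b}\rangle_\nu .
$$
By (2.1), and because $\langle s\mathbf 1_{s>y}\rangle_\nu\ge0$ for every $y$,
$$
pN=\theta\rho\langle cs(V-b)_+\rangle_\mu,\qquad G\ge-bpN. \tag{4.1}
$$

**Lemma 4.1.** *For every state and every $b\ge0$, we have $\sigma bQ+G\ge0$.*

*Proof.* By homogeneity take $\rho=c=1$. Put $y=b+u$, $\beta=\theta/\sigma$, and
$$
L=\langle(s-y)_+\rangle_\mu,\qquad S=\langle s(s-y)_+\rangle_\mu,\qquad D=\tfrac12\langle s(s^2-y^2)\mathbf 1_{s>y}\rangle_\mu .
$$
By (2.1), $Q=(b-y)L+\theta S$ and $G=\theta(D-bS)$. So we must show that
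$$
H(y,b):=Lb^2-\big(yL+(\beta-\theta)S\big)b+\beta D\ge0\qquad(y\in\mathbb R,\ b\ge0).
$$
Here $\beta-\theta$ equals $1+2\sqrt\theta$ if $\theta\le1$, and $\gamma/\theta$ if $\theta\ge1$. In both cases $(\beta-\theta)\theta\le\gamma$.

For $y\ge1$ we have $H=0$. For $y\le-1$ we have $L=-y$, $S=\theta/\gamma$ and $D=0$, so
$$H=|y|b^2+\big(y^2-(\beta-\theta)\theta/\gamma\big)b\ge0 .$$

Let $|y|<1$. Put $P=\mu((y,1))$ and $\xi=P^{-1}\langle s\mathbf 1_{s>y}\rangle_\mu$, so that $\xi>\max(y,0)$. Writing $\mu(y)$ for the density,
$$
P\xi=\frac{\theta(1-y^2)\mu(y)}{1+\theta},\qquad L'=-P,\qquad S'=-P\xi,\qquad D'=-yP\xi .
$$
We also have
$$
L=P(\xi-y),\qquad \gamma S=\theta P(1-y\xi),\qquad(1+3\theta)D=\theta P\xi(1-y^2).
$$
In each of these three identities, both sides have the same derivative and vanish at $y=1$. Consequently
$$
\gamma S+\theta yL=\theta P(1-y^2),\qquad(1+3\theta)D=\xi(\gamma S+\theta yL). \tag{4.2}
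$$

*Case $\theta\ge1$.* The density of $\mu$ is nondecreasing in $|s|$. Reflection about the midpoint of $(y,1)$ therefore gives $\xi\ge(1+y)/2$. Since $(1+\theta)^2\ge1+3\theta$,
$$
\frac HP=(\xi-y)b^2-(1-y^2)b+\frac{(1+\theta)^2}{1+3\theta}\xi(1-y^2)\ge\frac{1-y}2(b-1-y)^2\ge0 .
$$

*Case $\theta<1$.* Write $\ell=\sqrt\theta$, so that $\beta=(1+\ell)^2$. We have $\max(0,yL)\le S\le L$ and $D\ge0$. Thus $H\ge0$ when $b=0$ or $b\ge4$, and we have already treated $y=\pm1$.

Suppose $H$ is negative somewhere. Then it has a negative interior minimum, where $H_b=H_y=0$. The equation $H_b=0$ gives
$$
2bL=yL+(1+2\ell)S,\qquad H=\beta D-Lb^2<0 .
$$
The first relation implies
$$
4(\gamma S+\theta yL)-2(1+3\theta)bL=(1-\ell)\big[(3+\ell+6\ell^2)S-(1+\ell)yL\big]\ge0 .
$$
By (4.2), $D\ge\xi bL/2$. Since $H<0$, it follows that $y<\xi<2b/\beta$.

On the other hand,
$$
H_y/P=-b^2+2by+(2\ell b-\beta y)\xi .
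$$
The right side is affine in $\xi$. At $\xi=y$ it equals $-(b-(1+\ell)y)^2\le0$. At $\xi=2b/\beta$ it equals $-b^2(1-\ell)^2/\beta<0$. Hence $H_y<0$, a contradiction. ∎

Set
$$\epsilon_1=\sigma/\theta\in(0,1),\qquad \epsilon_0=1-\epsilon_1,\qquad C_*=1+n\theta(1+1/\epsilon_1),\qquad G^+=G\,\mathbf 1_{u>0}\ge0 .$$

**Lemma 4.2.** *For every state and every $b>0$,*
$$\sigma bQ+G\ge\epsilon_0G^+, \tag{4.3}$$
$$bQ-(n-1)(G-\epsilon_0G^+)\le C_*bW, \tag{4.4}$$
$$G^+-\theta q_{\psi_b}\ge C^{-1}\Theta\,\mathbf 1_{\{u<c/2,\ c-u>2b\}}. \tag{4.5}$$

*Proof of (4.3).* For $u\le0$ this is Lemma 4.1. For $u>0$ we have $cs=V+u>b$ on $\{V>b\}$. So (4.1) gives $-bQ\le upN/\theta\le G/\theta$, which is the claim.

*Proof of (4.4).* If $u\ge b/\epsilon_1$, then $bQ\le bpN\le\epsilon_1G$, and the left side is nonpositive.

Otherwise $cs\le(1+1/\epsilon_1)V$ on $\{V>b\}$, so $pN\le\theta(1+1/\epsilon_1)W$. Moreover $Q=W-pN/\theta+pN\le W+pN$ and $G-\epsilon_0G^+\ge-bpN$. The left side is therefore at most $b(W+npN)\le C_*bW$.

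*Proof of (4.5).* We have
$$q_{\psi_b}=\tfrac12\rho u\langle(V-b)_+^2\rangle_\mu-p\langle(V-b)_+\rangle_\nu .$$
If $u>0$, then $V-b\le cs$, so $\theta q_{\psi_b}\le upN/2\le G/2$. Thus for either sign of $u$,
$$
G^+-\theta q_{\psi_b}\ge C^{-1}\Big(\rho(-u)_+\langle(V-b)_+^2\rangle_\mu+p\langle(V-b)_+\rangle_\nu\Big)\ge0 .
$$
Suppose $u<c/2$ and $Z:=c-u>2b$. Then $c\le2Z$, so $V-b\ge Z/4$ for $s\ge7/8$. The right side is then at least $C^{-1}\rho\big((-u)_+Z^2+c^2Z\big)\ge C^{-1}\Theta$. ∎

## 5. Uniform estimates

In this section $U=U^\delta$. Fix $T>0$. For $K\ge0$ and $x>0$ define
$$
B_K(x)=\frac x{C_*T}+Kx^{-\alpha},\qquad 
\Theta_K=\Theta\,\mathbf 1_{\{u<c/2,\ c-u>2B_K\}},
$$
$$
I_K=\int_0^\infty\rho_0\big(c_0-u_0-\tfrac12B_K\big)_+^2\,x^{n-1}dx .
$$
By (H) and dominated convergence,
$$
I_0<\infty,\qquad I_K\to0\quad\text{as }K\to\infty. \tag{5.1}
$$

**Proposition 5.1.** *For all $K\ge0$ and $r\ge\delta$,*
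$$
\operatorname*{ess\,sup}_{t<T}\int_\delta^\infty A\,\eta_{\psi_{B_K}}\,dx+\frac1r\int_0^T\!\!\int_r^{2r}A\,\Theta_K\,dx\,dt\le CI_K. \tag{5.2}
$$

*Proof.* Let $\tau=C_*(2T-t)$, $g=C_*T\,B_K(x_\delta)$ and $b=g/\tau$. For $x>\delta$ we have $B_K/2\le b\le B_K$. Define $\omega(x)$ by $\omega=1$ for $x\le r$ and $\omega'=\theta\epsilon_0a\omega\,\mathbf 1_{(r,2r)}$. Then $1\le\omega\le C$.

Apply Lemma 3.2 to
$$\Psi=\omega\tau^2\psi_b=\tfrac12\omega\,(-\tau v-g)_+^2 .$$
Direct differentiation gives
$$
\frac{\mathcal L\Psi}{\omega\tau^2}=-\frac{C_*}\tau W+b_xQ-aG+\theta\epsilon_0a\,q_{\psi_b}\mathbf 1_{(r,2r)} .
$$
For $x<\delta$ only the first term remains, and it is nonpositive.

For $x>\delta$ put $\vartheta=x/g\in(0,1]$, so that $xb_x=b\,(\vartheta-\alpha(1-\vartheta))$. By (4.3) and (4.4),
$$
\begin{aligned}
b_xQ-aG&=\frac\vartheta x\big(bQ-(n-1)G\big)-(1-\vartheta)\,a\,(\sigma bQ+G)\\
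&\le\frac{C_*}\tau W-\epsilon_0aG^+ .
\end{aligned}
$$
Together with (4.5), this yields
$$\mathcal L\Psi\le-C^{-1}T^2r^{-1}\Theta_K\mathbf 1_{(r,2r)}.$$
The initial value in (3.4) is at most $CT^2I_K$. Also $\Psi\ge C^{-1}T^2\psi_{B_K}$ for $x>\delta$. Integrating in time proves (5.2). ∎

**Local energy.** If $u\ge c/2$, then $J\ge\Theta/54$. If $u<c/2$, then $|u|+c\le3(c-u)$, so $\Theta\le\Theta_K+(6B_K)^{3+1/\theta}$. Since $|J|\le C\Theta$, every state satisfies
$$
J\ge\tfrac1{54}\Theta-C\big(\Theta_K+B_K^{3+1/\theta}\big). \tag{5.3}
$$
Let $\chi_R$ equal $1$ for $x\le R$ and $0$ for $x\ge2R$, and be linear in between. Put $\mathcal E_0(R)=\int_0^RE_0\,x^{n-1}dx$. Apply Lemma 3.2 to $\chi_Rv^2/2$, and use (5.2) and (5.3) with $K=0$. For $R\ge1$ this gives
$$
\operatorname*{ess\,sup}_{t<T}\int_{x<R}AE+\frac1\delta\int_0^T\!\!\int_{x<\delta}AE+\frac1R\int_0^T\!\!\int_R^{2R}A\Theta\le M_{T,R}, \tag{5.4}
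$$
where
$$M_{T,R}=C\big(\mathcal E_0(2R)+I_0+TR^{n-1}(R/T)^{3+1/\theta}\big).$$

**Flux up to the origin.** Let $0<r_1<r_2\le R$. Let $\phi$ equal $0$ for $x\le r_1$ and $1$ for $x\ge r_2$, and be linear in between. Take
$$\Psi=\chi_R\big(\phi\,\psi_0+(1-\phi)v^2/4\big).$$
By (4.1), $G_\Psi=\chi_R\phi\,G_{\psi_0}\ge0$. Also $\psi_0-v^2/4=-v|v|/4$. Pairing $s$ with $-s$ gives
$$
q_{v|v|/2}=\tfrac12\rho u\langle v|v|\rangle_\mu+p\langle|v|\rangle_\nu\ge\tfrac12\rho|u|^3+pc\langle|s|\rangle_\nu\ge C^{-1}\Theta .
$$
Hence $\mathcal L\Psi\le-C^{-1}\phi'\Theta+C|\chi_R'|\Theta$. Lemma 3.2 and (5.4) now give
$$
\int_0^T\!\!\int_{r_1}^{r_2}A\Theta\le CM_{T,R}\,(r_2-r_1). \tag{5.5}
$$
For finite-energy data we may omit $\chi_R$. Then (5.5) holds with $\mathcal E_0(\infty)$ in place of $M_{T,R}$.

**Density.** Fix $\zeta\in C_c^\infty(0,\infty)$ and let $\delta<\min\operatorname{supp}\zeta$. Put $Y=\int_{-\infty}^x\zeta\rho$. By (3.1), $Y$ is Lipschitz, with
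$$
Y_x=\zeta\rho,\qquad Y_t=-\zeta m+Y_1,\qquad Y_1=\int_{-\infty}^x(\zeta'm-\zeta f\rho).
$$
By (5.4) and $|f|\le a|u|$, both $Y$ and $Y_1$ are bounded independently of $\delta$. Test the momentum equation with $\zeta Y$. The terms $\zeta^2m^2$ cancel, leaving
$$
\int_0^T\!\!\int\zeta^2\rho p=\Big[\int\zeta mY\Big]_0^T-\int_0^T\!\!\int\Big(\zeta mY_1+(\rho u^2+p)\zeta'Y-\zeta fmY\Big). \tag{5.6}
$$
By (5.4), the right side is bounded independently of $\delta$.

## 6. Proof of Theorem 1

### Step 1: the limit, and part (b)

By (5.5), (5.6), (3.2) and (2.2), Lemma 2.1 applies on $(0,\infty)^2$. Along a sequence $\delta\to0$ we get $U^\delta\to U=(\rho,m)$ almost everywhere.

Fatou's lemma shows that $m=0$ a.e. on $\{\rho=0\}$. It also shows that (5.2), (5.4) and (5.5) hold for $U$ on $x>0$, with $A=x^{n-1}$ and without the pipe term. Lebesgue differentiation in (5.5) proves (b).

Let $I\subset(0,\infty)$ be a compact interval. Let $F(\rho,u)$ be continuous for $\rho>0$, with $|F|\le C_F\,\rho(1+|u|+c)^2$. Then
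$$
F(U^\delta)\to F(U)\quad\text{in }L^1((0,T)\times I). \tag{6.1}
$$
To see this, cut $F$ off continuously between $|u|+c=M$ and $|u|+c=2M$, where $M\ge1$. The truncated function is bounded and continuous in $U$, including at the vacuum, so it converges. The remainder is at most $4C_F\Theta/M$, which is uniformly small in $L^1$ by (5.5).

The same argument applies to the inward flux $J_-=\max(-J,0)$, although it grows cubically. Take $M>2\max_IB_K$. Where $u<0$ and $|u|+c\ge M$, we have $J_-\le C\Theta_K$. By (5.1) and (5.2), this remainder is uniformly small in $L^1$ when $K$ is large. Thus $J_-(U^\delta)\to J_-(U)$ in $L^1((0,T)\times I)$.

Applying Fatou's lemma to the positive part of $J$, we obtain
$$
\liminf_{\delta\to0}\int_0^T\!\!\int_IJ(U^\delta)\,w\ \ge\ \int_0^T\!\!\int_IJ(U)\,w\qquad\text{for all bounded }w\ge0. \tag{6.2}
$$

### Step 2: part (c)

First suppose that $\psi''$ has compact support. On $I$, for small $\delta$, we have $k\le a|u|\mathbf 1_{|u|>1/\delta}$. By (2.2), $|k\dot\eta_\psi|\le C_{\psi,I}\,\delta\,\Theta$. So (6.1) lets us pass to the limit in (3.5), and (2.3) follows.

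Now let $\psi''$ be bounded. Choose convex $\psi^M\in C^2$ equal to $\psi$ on $[-M,M]$, with $(\psi^M)''\le\psi''$ compactly supported. By (2.2), the associated functions $\eta,q,G$ are bounded by $C_\psi(\rho+\Theta)$, and the initial entropy by $C_\psi(\rho_0+E_0)$, uniformly in $M$. Dominated convergence gives (2.3) for $\psi$.

### Step 3: the equations in $\mathbb R^n$

The choices $\psi=\pm1,\pm v$ in (2.3) give the radial equations in $r>0$, with their initial data. Averaging test functions over spheres gives (1.1) in $\mathbb R^n\setminus\{0\}$; see [S, Appendix].

Multiply an arbitrary test function by $1-\chi_\varepsilon(|\mathbf x|)$. For each $M$ we have $|m|+E\le\Theta/M+C_M$. By (b), the terms containing $\chi_\varepsilon'$ are bounded by a constant times
$$
\frac1\varepsilon\int_0^T\!\!\int_\varepsilon^{2\varepsilon}(|m|+E)\,r^{n-1}\le\frac{CM_{T,1}}M+C_MT(2\varepsilon)^{n-1}.
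$$
Letting $\varepsilon\to0$ and then $M\to\infty$ proves (1.1) in $\mathbb R^n$.

The equations and (5.4) give a representative of $(\rho,\rho\mathbf u)$ that is weakly continuous in time with values in $L^\gamma_{\rm loc}\times L^{2\gamma/(\gamma+1)}_{\rm loc}$.

### Step 4: part (a)

By spherical averaging, it suffices to prove
$$
\mathcal D(\varphi):=\iint(E\varphi_t+J\varphi_r)\,r^{n-1}+\int E_0\,\varphi(0,\cdot)\,r^{n-1}\ge0
$$
for Lipschitz $\varphi\ge0$ compactly supported in $[0,T)\times[0,\infty)$. Put $\varphi^0(t)=\varphi(t,0)$ and split
$$
\varphi=(1-\chi_\varepsilon)\varphi+\chi_\varepsilon(\varphi-\varphi^0)+\chi_\varepsilon\varphi^0 .
$$
The first piece has $\mathcal D\ge0$, by (c) with $\psi=v^2/2$.

The second piece has a Lipschitz norm bounded independently of $\varepsilon$ and is supported in $r\le2\varepsilon$. Since $Er^{n-1}$, $Jr^{n-1}$ and $E_0r^{n-1}$ are integrable up to $r=0$, its contribution tends to $0$ with $\varepsilon$.

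It remains to show $\mathcal D(\chi_\varepsilon\varphi^0)\ge0$ for fixed $\varepsilon$. Lemma 3.2 gives
$$
\int_0^T\!\!\int_{\mathbb R}AE(U^\delta)\chi_\varepsilon\,\partial_t\varphi^0+\varphi^0(0)\int AE(U_0^\delta)\chi_\varepsilon\ \ge\ \frac1\varepsilon\int_0^T\!\!\int_\varepsilon^{2\varepsilon}AJ(U^\delta)\,\varphi^0. \tag{6.3}
$$
Split the first integral into three regions.

- The region $x<\delta$ contributes $O(\delta)$, by (5.4).
- The region $\delta<x<r_1$ contributes $O(r_1)$ uniformly in $\delta$, by (5.5) and $E\le\Theta+C$.
- On $x>r_1$ the integral converges, by (6.1).

So the left side of (6.3) converges to the corresponding expression for $U$. Applying (6.2) to the right side gives $\mathcal D(\chi_\varepsilon\varphi^0)\ge0$. This proves (1.2).

### Step 5: part (d)

The relative entropy computation [D, Chapter 5], applied to (1.1) and (1.2), gives
$$
\partial_tE_{\rm rel}+r^{1-n}\partial_r(r^{n-1}J_{\rm rel})\le\Gamma E_{\rm rel}
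$$
in $\mathbb R^n$, with the initial term included. Here
$$
J_{\rm rel}=\bar uE_{\rm rel}+\tfrac12\rho(u-\bar u)\big((u-\bar u)^2+\theta(c^2-\bar c^2)\big).
$$
Take $r$ so large that $B_K\ge(1+\sqrt\theta)\sup(|\bar u|+\bar c)$. We claim that
$$
J_{\rm rel}\ge-CB_KE_{\rm rel}-C\Theta_K. \tag{6.4}
$$
There are three cases.

- If $|u|+c\le6B_K$, the claim follows from (1.3).
- If $|u|+c>6B_K$ and $u\ge c/2$, then $u>2B_K$, and the second term of $J_{\rm rel}$ is nonnegative.
- If $|u|+c>6B_K$ and $u<c/2$, that term is at most $C\Theta=C\Theta_K$ in absolute value.

Put $e_R(t)=e^{-\Gamma t}\int\chi_RE_{\rm rel}\,r^{n-1}dr$. By (6.4) and (5.2), for all sufficiently large $R$, depending on $K$,
$$
e_R'\le F_R(t)+\frac CTe^{-\Gamma t}\int_R^{2R}E_{\rm rel}\,r^{n-1}dr,\qquad \|F_R\|_{L^1(0,T)}\le CI_K. \tag{6.5}
$$
Let $e_0=\int_0^\infty E_{\rm rel}(0,r)\,r^{n-1}dr$. Then (6.5) implies
$$e_R(t)\le e_0+CI_K+\frac CT\int_0^te_{2R}.$$
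The quantities $1+E$ and $1+E_{\rm rel}$ are comparable. So by (5.4), $\operatorname{ess\,sup}_te_R$ grows at most polynomially in $R$. After $j$ iterations of the last inequality, the remainder is at most $(C^j/j!)\operatorname{ess\,sup}_te_{2^jR}$, which tends to $0$. Hence $\int E_{\rm rel}\,r^{n-1}dr$ is essentially bounded on $(0,T)$.

The last term in (6.5) therefore tends to $0$ in $L^1(0,T)$ as $R\to\infty$. Letting $R\to\infty$ and then $K\to\infty$ proves (d). ∎

## 7. Proof of Theorem 2

**(i)** Fix $r\le1$ and $K\ge1/(C_*T)$, so that $B_K\le2Kx^{-\alpha}$ on $(0,1]$. For every $y>0$ we have $yE\le\Theta/54+Cy^{3+1/\theta}$. So on $(0,1]$, (5.3) gives
$$
J\ge Kx^{-\alpha}E-C\Theta_K-C(Kx^{-\alpha})^{3+1/\theta}. \tag{7.1}
$$
Put $\Lambda=Kr^{-1-\alpha}$ and take $\delta<\min(r,1/\Lambda)$. Define
$$
\chi=\big(1-(x_\delta/r)^{1+\alpha}\big)_+,\qquad e(t)=\int A\chi E(U^\delta)\,dx .
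$$
Lemma 3.2 with $\Psi=\chi v^2/2$ gives
$$
e'+\frac1\delta\int_{x<\delta}A\chi E\le-\frac{1+\alpha}{r^{1+\alpha}}\int_\delta^rx^\alpha AJ\,dx .
$$
Insert (7.1). Since $x^\alpha\,x^{n-1}\,x^{-\alpha(3+1/\theta)}=x^{d-1}$ and $d>0$, we get
$$
e'+\Lambda e\le\frac Cr\int_\delta^rA\Theta_K\,dx+C\Lambda K^{2+1/\theta}r^d .
$$
Summing (5.2) over the intervals $(2^j\delta,2^{j+1}\delta)$ that meet $(\delta,r)$ gives $\int_0^T\int_\delta^rA\Theta_K\le CrI_K$.

Now integrate the differential inequality, note that $\chi\ge\frac12$ on $(\delta,r/2)$, and let $\delta\to0$. By Fatou's lemma, for a.e. $t<T$,
$$
\int_0^{r/2}E(t,x)\,x^{n-1}dx\le C\big(\mathcal E_0(r)+I_K+K^{2+1/\theta}r^d\big). \tag{7.2}
$$
Weak continuity in time and weak lower semicontinuity of the energy extend (7.2) to every $t\in[0,T]$. Let $r\to0$ and then $K\to\infty$, using (5.1).

**(ii)** For bounded data, choose $K\ge1/(C_*T)$ so large that $\inf B_K\ge2\sup(|u_0|+c_0)$. Then $I_K=0$. By (5.2), $\eta_{\psi_{B_K}}(U)=0$ almost everywhere. Since $\mu$ has support $[-1,1]$, this means that $c-u\le B_K$ wherever $\rho>0$. The energy bound follows from (7.2), because $\mathcal E_0(r)=O(r^n)$ and $d<n$.

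**(iii)** For $n=3$ and $\gamma=7/5$ we have $\alpha=2/(1+\sqrt5)^2$. Buckmaster, Cao-Labora and Gómez-Serrano [BCG, Theorem 1.2], building on [MRRS], construct smooth radial self-similar solutions
$$
(\bar u,\bar c)(t,r)=R_j(t)^{-\alpha_j}\,(\hat u_j,\hat c_j)\big(r/R_j(t)\big),\qquad R_j(t)=(1-t)^{1/(1+\alpha_j)} .
$$
Their similarity exponents $1+\alpha_j$ converge to the value $r^*(7/5)=1+\alpha$ of that paper. The profiles are bounded with bounded gradient, and satisfy $\hat c_j>0$ and $\hat u_j(0)=0$.

By Theorem 1(d), our solution with the same data coincides with this one for $t<1$. Fix $y>0$ with $\hat c_j(y)>\hat u_j(y)$. Along the curve $r=yR_j(t)$, which tends to $0$ as $t\to1$,
$$
c-u=C_j\,r^{-\alpha_j},\qquad\int_{|\mathbf x|<r}E\,d\mathbf x=C_j'\,r^{\,n-\alpha_j(2+1/\theta)},
$$
with $C_j,C_j'>0$. Since $\alpha_j\to\alpha$, any improvement of either exponent in (ii) fails for large $j$. ∎
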